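\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bDS}{\mathbf{DS}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
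\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Mackey formula for the Duflo--Serganova functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a localization theorem for the cohomology of a homological vector field on a smooth supervariety, assuming neither affinity nor nondegeneracy. On homogeneous superspaces it becomes a Mackey formula for the Duflo--Serganova functor, which applies to all flag varieties of the classical supergroups. We then compute the functor on the coordinate ring of every supersymmetric space of $GL$, $OSp$, $Q$, $P$, $G(3)$ and $F(4)$, for every homological element. The answer is built from smaller supersymmetric spaces and the singular cohomology of ordinary symmetric spaces.
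\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a complex affine algebraic supergroup with Lie superalgebra $\g$. Let $u\in\g_{\bar1}$ be \emph{homological}, meaning that $u^2=\frac12[u,u]$ is semisimple. The Duflo--Serganova functor takes a $G$-module $M$ to the cohomology $DS_uM$ of $u$ on the kernel of $u^2$. It is a tensor functor, and it turns representations of $G$ into representations of a smaller supergroup $G_u$; see \cite{DS} and \cite{GHSS}. Another basic operation is induction from a subgroup $K$, that is, taking the cohomology of vector bundles on $G/K$. The purpose of this paper is to describe the composite of the two.

Serganova and Sherman \cite{SS} approached this problem through a localization theorem. On a smooth affine supervariety, the cohomology of a homological vector field $Q$ is unchanged on passing to a smooth $Q$-stable subvariety containing the zeros of $Q$, provided $Q$ is nondegenerate in the normal directions. They used this to treat a list of supersymmetric spaces, each for particular choices of $u$, and found unexpected extra points and odd lines in the answers. They also exhibited a supersymmetric space on which their method breaks down, and they left open the non-affine case, notably that of flag varieties.

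We remove both hypotheses. The zero scheme of $Q$ is foliated by the image of the linearization of $Q$, and the cohomology sees the space of leaves together with the topology of each leaf. In general the leaves jump in dimension. Theorem \ref{main} says that the zeros can always be cut into finitely many smooth strata, each carrying a Lie algebroid, and that the cohomology of $Q$ is assembled from the homology of these algebroids.

On $G/K$ the natural strata correspond to the orbits of $K_0$ on $G_0u\cap\fk$, where $\fk=\Lie K$. When there are finitely many orbits we obtain the Mackey formula (Theorem \ref{mackey}): the cohomology of $u$ on the derived induction of a $K$-module $V$ is assembled from the terms
\[
R^*\Ind_{K_v}^{G_v}H^*(F_v,W_v),
\]
one for each orbit $K_0v$. Here $F_v$ is a leaf, and $W_v$ is a Lie superalgebra homology of $DS_vV$, which is $DS_vV$ itself in good cases. The formula holds for all homological elements on all flag varieties of $GL$, $OSp$, $Q$ and $P$.

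For supersymmetric spaces we can say much more, because all the spectral sequences involved degenerate. We obtain an isomorphism of algebras (Theorem \ref{symm})
\begin{equation}\label{intro}
DS_u\C[G/K]\;\cong\;\prod_v\Ind_{K_v}^{G_v}H^*(F_v),
\end{equation}
where each $G_v/K_v$ is again a supersymmetric space and each $F_v$ has the homotopy type of a compact symmetric space. The same formula holds for the fixed points of any semisimple automorphism, for instance for Levi subgroups. Corollary \ref{bundles} extends it to a large class of irreducible vector bundles, and Theorem \ref{classical} makes it explicit for the ten classical families. For example, if $u\in\mathfrak{osp}(m|2n)$ has square zero and rank $k$, then
\[
DS_u\C\Big[\frac{GL(m|2n)}{OSp(m|2n)}\Big]\cong\C\Big[\frac{GL(m-2k|2n-2k)}{OSp(m-2k|2n-2k)}\Big]\otimes H^*(GL(k)).
\]
The extra points of \cite{SS} come from the set of orbits, and the extra odd lines from the cohomology of the leaves.

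\subsection{Relation to earlier work}
Besides \cite{SS}, the functor has been computed on $\C[G]$ for several groups in \cite{She}, and on the quotient by the normalizer of a Sylow subgroup, for generic $u$, in \cite{SSV}. Its effect on supercharacters is described in \cite{HR}. A cancellation theorem for chiral differential operators on classical invariant rings was recently proved in \cite{ADS}. We know of no earlier result covering all homological elements on all classical supersymmetric spaces, or on flag varieties.

Several of our tools are borrowed. The foliation of the zero locus appears in \cite{AKSZ}, and the language of Lie algebroids as homological vector fields is due to Vaintrob \cite{Vai}. The finiteness of orbits rests on Richardson's tangent space argument \cite{Ric}. The shape of Theorem \ref{mackey} is modelled on the geometric lemma of Bernstein and Zelevinsky \cite{BZ}. The degeneration argument adapts the theorems of Cartan and of Leray--Hirsch.

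\subsection{Relation to physics}
Part (2) of Theorem \ref{main} is a $\mathbb Z/2$-graded algebraic form of the principle that BRST cohomology is cohomology along the gauge orbits \cite{HT}. In the cohomological reduction of sigma models \cite{CCMV}, the target $G/K$ is replaced by $G_u/K_u$. For algebraic functions, this space accounts for the degree zero part of one factor of \eqref{intro}, and our formula supplies the rest.

\subsection{What is not proved}
For flag varieties we identify the terms of the spectral sequences but do not determine their differentials. Theorems \ref{mackey} and \ref{symm} need a condition on $u$ (Definition \ref{faithful}). It holds for every $u$ in the supergroups named in the abstract, but not for every $u$ in $D(2,1;\alpha)$ with $\alpha$ irrational. We prove that \eqref{intro} is $G_u$-equivariant only after passing to an associated graded, except in the classical families, where it is equivariant as it stands.

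\subsection{Summary of sections}
Section 2 fixes notation and recalls Lie algebroids. Section 3 defines the cohomology of $Q$ on non-affine supervarieties and reduces to the case $Q^2=0$. The localization theorem is proved in Section 4 and the Mackey formula in Section 5. Section 6 treats supersymmetric spaces.

\section{Supergeometric preliminaries}

\subsection{Notation}
The ground field is $\C$. Superschemes are separated and of finite type. A \emph{supervariety} is a smooth superscheme, not necessarily connected, and $X_0$ denotes the underlying variety of $X$. A superscheme whose sheaf of differentials is locally free is smooth, since the derivations dual to a basis $dx_i$ identify each completed local ring with a ring of power series. For a closed subgroup $K\sub G$ the quotient $G/K$ is a supervariety, and it is affine if $G_0/K_0$ is \cite{MaT}.

We write $H^*(X)$ for the singular cohomology of $X_0$ with complex coefficients, giving $H^p$ the parity of $p$. By Grothendieck's comparison theorem and the Poincar\'e lemma in the odd directions, it is the algebraic de Rham cohomology of $X$. The same holds with coefficients in a local system with finite monodromy.

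We write $E\rightsquigarrow A$ if there is a finite chain of convergent spectral sequences such that $E$ is a page of the first, the abutment of each is a page of the next, and the last abuts to $A$.

\subsection{Lie algebroids}
Let $\LL$ be a vector bundle of rank $(a|b)$ on a supervariety $Y$. A Lie algebroid structure on $\LL$ is an odd derivation $d$ of degree one and square zero of the algebra $C(\LL)=S(\Pi\LL^*)$ \cite{Vai}. Its restriction to functions is dual to a map $\LL\to T_Y$, the \emph{anchor}. If the anchor is the inclusion of a subbundle, then $\LL$ is a \emph{foliation}, and $C(\LL)$ is the de Rham complex along the leaves. An \emph{$\LL$-module} is a coherent sheaf $\HH$ with a compatible differential on $C(\LL,\HH)=C(\LL)\otimes\HH$.

The local cohomology of $C(\LL,\HH)$ along the ideal of elements of positive degree is concentrated in degree $b$. We denote it, with this shift, by
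\[
C_!(\LL,\HH)=S(\Pi\LL)\otimes\Ber(\LL)^{-1}\otimes\HH ,
\]
where the Berezinian has parity $a+b$. Locally it is obtained by replacing the polynomials in the even generators $\tau_1,\dots,\tau_b$ of $C(\LL)$ by the span of the monomials $\tau_1^{-k_1}\cdots\tau_b^{-k_b}$ with all $k_i\geq1$. Derivations act on local cohomology, so this is again a complex. We write $H^*(\LL,\HH)$ and $H^*_!(\LL,\HH)$ for the hypercohomology of the two complexes on $Y$.

When $Y$ is a point, $\LL$ is a Lie superalgebra $\fa$. Cartan's formula $[d,\iota_x]=x$ determines the differential on $C_!(\fa,W)$, and shows that
\[
H^*_!(\fa,W)=H_*(\fa,\Ber(\fa)^{-1}\otimes W).
\]

\begin{lemma}\label{algebroid}
Let $\HH$ be a module over a Lie algebroid $\LL$.
\begin{enumerate}
\item If $\LL$ is a foliation, then $H^p(\LL,\HH)=0$ for $p\gg0$, and $H^*_!(\LL,\HH)\cong H^*(\LL,\HH)$.
\item Suppose that the image of the anchor is a subbundle $\FF$, and let $\mathcal A$ be its kernel. Let $\WW$ be the cohomology of the $\OO_Y$-linear complex $C_!(\mathcal A,\HH)$. Then $\WW$ is a graded $\FF$-module, and $H^*(\FF,\WW)\rightsquigarrow H^*_!(\LL,\HH)$.
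\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $C=C(\LL,\HH)$. Locally we may take $\tau_j=d\theta_j$ for odd functions $\theta_j$. Multiplication by $\tau_1$ on $C$ is injective and null-homotopic, so $C\to C/\tau_1C$ is injective on cohomology. Repeating this with $\tau_2,\dots,\tau_b$ embeds the cohomology of $C$ in that of a complex concentrated in degrees at most $a$. This gives the first claim. The cone of the map from the local cohomology of $C$ to $C$ is built from localizations in which some $\tau_j$ is invertible. Each of these is contracted by $\theta_j/\tau_j$, which gives the second claim (compare \cite{Pen}).

(2) This is the Hochschild--Serre spectral sequence. Filter $C_!(\LL,\HH)$ by the annihilators of the powers of the ideal generated by $\Pi\FF^*$. The filtration is finite in each degree, and the associated graded is $C_!(\FF,\OO_Y)\otimes C_!(\mathcal A,\HH)$ with the differential of the second factor. The next page is $C_!(\FF,\WW)$, and (1) applies.
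\end{proof}

\section{$\q$-supervarieties}

As in \cite{SS}, we let $\q$ be the Lie superalgebra spanned by an odd element and its square.

\begin{definition}
A \emph{$\q$-supervariety} is a supervariety $X$ with an odd vector field $Q$ and an action of a torus $T$, such that $Q^2$ is induced by an element $c\in\Lie T$ lying in the Lie algebra of no smaller subtorus. An \emph{equivariant sheaf} is a $T$-equivariant quasi-coherent sheaf with an odd operator $Q$ which satisfies the Leibniz rule and has square $c$.
\end{definition}

Thus $T$ commutes with $Q$, and $T$-invariants are the same as $c$-invariants. The \emph{zero scheme} $X^Q$ is defined by the ideal generated by $Q(\OO_X)$. It lies in the fixed locus $X^T$, and we write $Z$ for its underlying set.

By \cite{Sum}, $X$ has a finite cover by $T$-stable affine open sets. For an equivariant sheaf $\MM$, let $\bDS_Q(X,\MM)$ be the cohomology of the $T$-invariant part of the \v Cech complex of $\MM$, taken with respect to the sum of $Q$ and the \v Cech differential. It does not depend on the cover, and it has the usual six-term exact sequences. There is a spectral sequence
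\[
DS_QH^*(X,\MM)\Longrightarrow\bDS_Q(X,\MM),
\]
and for affine $X$ we have $\bDS_Q(X,\MM)=DS_Q\Gamma(X,\MM)$.

The spectral sequences constructed below are independent of the cover from the second page on, and they commute with flat base change. Hence they are equivariant for any supergroup which acts on the data and commutes with $Q$.

We quote three facts from \cite[Lemma 3.7, Corollaries 3.10 and 4.4]{SS}. They are stated there for affine $X$, and the general case follows by using the cover.

\begin{lemma}\label{quoted}
Let $X$ be a $\q$-supervariety.
\begin{enumerate}
\item If $Z=\emptyset$, then $\bDS_Q(X,\MM)=0$ for all $\MM$. If moreover $X$ is affine, then $Q\xi=1$ for some function $\xi$.
\item If $\VV$ is an equivariant vector bundle with $DS_Q(\VV|_z)=0$ for all $z\in Z$, then $\bDS_Q(X,\VV)=0$.
\item The subscheme $X^T$ is smooth, and $c$ is invertible on its conormal bundle.
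\end{enumerate}
\end{lemma}

The next lemma plays the role of Krull's intersection theorem.

\begin{lemma}\label{krull}
Let $\MM$ be a coherent equivariant sheaf, and let $I$ be a $\q$-stable ideal whose zero set contains $Z$. Then the map $\bDS_Q(X,I^k\MM)\to\bDS_Q(X,\MM)$ is zero for $k\gg0$.
\end{lemma}

\begin{proof}
Applied to all the sheaves $I^j\MM$, the claim says that an inverse system is pro-zero. This property is closed under extensions, so we may assume that $X$ is affine. Put $B=\C[X]^T$ and $M=\Gamma(X,\MM)$. Then $B$ is Noetherian and $M^T$ is a finitely generated $B$-module.

The ideal $J\sub B$ generated by $Q(B_{\bar1})$ has generators $f_i=Q\xi_i$, where $1\le i\le r$. Let $f\in I^T$ be even. Then $Q$ has no zeros on $\{f\neq0\}$, so $Q(\eta/f^m)=1$ there for some $\eta\in B_{\bar 1}$ and some $m$. Thus $Q\eta$ differs from $f^m$ by a nilpotent in $B_f$, and a power of $f$ lies in $J$. Hence $I^T\sub\sqrt J$. The module $\bigoplus_k(I^kM)^T$ is finitely generated over the finitely generated algebra $\bigoplus_k(I^k)^T$. It follows that for any exponents $a_i$ we have
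\begin{equation}\label{cofinal}
(I^kM)^T\sub(f_1^{a_1},\dots,f_r^{a_r})M^T\qquad\text{for }k\gg0 .
\end{equation}

Let $L$ be a finitely generated $B$-module with a compatible differential, and let $f=Q\xi$ with $\xi\in B_{\bar1}$. Choose $a$ so that $f^aL$ has no $f$-torsion. The inclusion $f^{a+1}L\sub f^aL$ is then isomorphic to multiplication by $f$ on $f^aL$, which is null-homotopic. So $L\to L/f^{a+1}L$ is injective on cohomology. Applying this to $f_1,\dots,f_r$ in turn, we find exponents for which $M^T\to M^T/(f_1^{a_1},\dots,f_r^{a_r})M^T$ is injective on cohomology. The lemma now follows from \eqref{cofinal}.
\end{proof}

\begin{lemma}\label{reduction}
For every equivariant vector bundle $\VV$, restriction gives an isomorphism
\[
\bDS_Q(X,\VV)\cong\bDS_Q\big(X^T,(\VV|_{X^T})^T\big).
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $X^T$. For $k\geq1$, the bundle $I^k\VV/I^{k+1}\VV$ on $X^T$ is a direct summand of a tensor product with $I/I^2$. The functor $DS_Q$ kills the fibers of $I/I^2$ at points of $Z$, so this bundle has no cohomology by Lemma \ref{quoted}. Therefore $\bDS_Q(X,I^k\VV)\to\bDS_Q(X,I\VV)$ is an isomorphism for all $k\geq1$. By Lemma \ref{krull} it is zero for large $k$, so $\bDS_Q(X,I\VV)=0$.
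\end{proof}

\section{Main theorem}

\begin{definition}
A \emph{stratum} is a smooth locally closed subvariety $Y\sub X^T$ whose ideal $I$, taken in an open subset of $X^T$ where $Y$ is closed, satisfies $Q(\OO)\sub I$ and $Q(I)\sub I^2$.
\end{definition}

For a stratum $Y$, the vector field $Q$ induces a differential of degree one on $\gr_I\OO=S(I/I^2)$. Thus $\LL_Y=\Pi(I/I^2)^*$ is a Lie algebroid on $Y$.

Let $\VV$ be an equivariant vector bundle on $X$. Then $Q$ acts $\OO_Y$-linearly on $(\VV|_Y)^T$, and we let $\HH_Y$ be its cohomology. On $X^T$, consider the spectral sequence of the $I$-adic filtration of $(\VV|_{X^T})^T$. Its differential $d_0$ is the operator just described, and its next page is $C(\LL_Y)\otimes\HH_Y$. The differential $d_1$ makes $\HH_Y$ an $\LL_Y$-module.

\begin{thm}\label{main}
Let $\VV$ be an equivariant vector bundle on a $\q$-supervariety $X$.
\begin{enumerate}
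\item The set $Z$ is the disjoint union of finitely many strata $Y_1,\dots,Y_r$, ordered so that each $Y_i\cup\dots\cup Y_r$ is closed. For any such decomposition,
\[
\bigoplus_iH^*_!(\LL_{Y_i},\HH_{Y_i})\rightsquigarrow\bDS_Q(X,\VV).
\]
\item Suppose that $Y=X^Q$ is smooth. Then $Y$ is a stratum, and $\FF=\LL_Y$ is the foliation whose fiber at $z$ is the image of $Q$ on $T_zX^T$. There is a spectral sequence
\[
E_2^p=H^p(\FF,\HH_Y)\Longrightarrow\bDS_Q(X,\VV),
\]
and the filtration on the abutment is finite. If $X$ is affine, the spectral sequence is compatible with products, and its abutment does not change when $X^T$ is replaced by its completion along $Y$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{reduction} we may assume that $X=X^T$ and that $Q^2=0$ on $\VV$.

\medskip
\textbf{Existence of strata:}
Let $\EE$ be the sheaf of vector fields of the form $[Q,\xi]$. It is closed under brackets, and it preserves the ideal of $X^Q$ because $[Q,\xi](Qf)=Q(\xi Qf)$. Call a closed set $W\sub Z$ \emph{stable} if its radical ideal $I_W\sub\OO_X$ is preserved by the even members of $\EE$. An even derivation preserving an ideal preserves its radical, so $Z$ is stable. By Noetherian induction, it suffices to show that a nonempty stable set $W$ has a dense open subset which supports a stratum and has stable complement.

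Let $\mathcal P$ be the largest $\EE$-stable ideal contained in $I_W$. Locally, choose finitely many homogeneous $D_i\in\EE$ generating the module $\OO_X\cdot\EE$. Reordering monomials as in the PBW theorem shows that $f\in\mathcal P$ if and only if $Df\in I_W$ for each of the finitely many ordered square-free monomials $D$ in the odd $D_i$. Hence $\mathcal P$ is coherent and contains a power of $I_W$. It defines a subscheme $S\sub X^Q$ with support $W$.

Let $R$ be the local ring of $S$ at a generic point. By maximality of $\mathcal P$, it has no $\EE$-stable ideals other than $0$ and $R$. Choose a minimal set of generators of $\Omega_R$, and let $J$ be the ideal generated by the coefficients of all relations among them. Taking the Lie derivative of a relation shows that $J$ is $\EE$-stable. It is proper by minimality, so $J=0$ and $\Omega_R$ is free. Thus $S$ is smooth on a dense open subset $Y$.

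We take $Y$ to be the whole smooth locus. Its complement is stable by Seidenberg's argument \cite{Sei}: an even derivation $D$ of $\OO_S$ gives an automorphism $e^{\epsilon D}$ of $\OO_S[[\epsilon]]$, which preserves the locus where $\Omega_S$ is not free. Finally, let $f$ belong to the ideal $I$ of $Y$. For every vector field $\xi$ we have
\[
\xi(Qf)=\pm[Q,\xi]f\pm Q(\xi f)\in I.
\]
Since $Y$ is smooth and $Qf\in I$, this forces $Qf\in I^2$. So $Y$ is a stratum.

\medskip
\textbf{The contribution of a stratum:}
Let $Y$ be a stratum of even codimension $e$, closed in an open set $U$. The local cohomology of $\VV$ along $Y$ is a single equivariant sheaf $\MM$, placed in degree $e$. So there is a six-term exact sequence relating $\bDS_Q(U,\MM)$, $\bDS_Q(U,\VV)$ and $\bDS_Q(U\setminus Y,\VV)$. Since $\bDS_Q(X\setminus Z,\VV)=0$, these sequences for $Y_1,\dots,Y_r$ form a finite spectral sequence from the sum of the groups $\bDS_Q(U,\MM)$ to $\bDS_Q(X,\VV)$.

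Filter $\MM$ by the annihilators of the powers of $I$. If $t_1,\dots,t_e$ are even normal coordinates, then $\MM$ is locally a quotient of $\VV[(t_1\cdots t_e)^{-1}]$. Up to a shift, our filtration is induced by the $I$-adic one, with $t_i^{-1}$ in degree $-1$. Hence $\gr\MM$ is the local cohomology of $\gr_I\VV=C(\LL_Y)\otimes\VV|_Y$. Because $Qt_i\in I^2$, the differentials $d_0$ and $d_1$ are the localizations of those for $\gr_I\VV$. The first page is therefore $C_!(\LL_Y,\HH_Y)$.

Extend the filtration to the \v Cech complex, shifting it by the \v Cech degree so that the \v Cech differential becomes part of $d_1$. The second page is then $H^*_!(\LL_Y,\HH_Y)$. The filtration is increasing, exhaustive and bounded below, so the spectral sequence converges to $\bDS_Q(U,\MM)$. This proves (1).

\medskip
\textbf{The smooth case:}
Let $I$ be the ideal of $Y=X^Q$. We have $Q(I)\sub I^2$, because $Q(f\,Qg)=Qf\,Qg$. The map $\Omega_Y\to I/I^2$ given by $df\mapsto Qf$ is surjective by the definition of $I$. Its dual is the anchor, which is therefore the inclusion of the stated subbundle.

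Filter the \v Cech complex of $\VV$ by $F^p=\bigoplus_jI^{p-j}\check C^j$. As above, $E_2^p=H^p(\FF,\HH_Y)$, and this vanishes for $p\gg0$ by Lemma \ref{algebroid}. Let $D^p$ be the image of $H(F^{p+1})\to H(F^p)$. The derived exact couple shows that $D^{p+1}\to D^p$ is an isomorphism for $p\gg0$. By Lemma \ref{krull} the system $H(F^p)$ is pro-zero, so $D^p=0$ for $p\gg0$. The spectral sequence therefore converges, with a finite filtration.

If $X$ is affine, we use the trivial cover, and the filtration is compatible with products. By Lemma \ref{krull} the system $DS_Q\Gamma(\VV/I^k\VV)$ is pro-isomorphic to the constant system $DS_Q\Gamma(\VV)$. The Milnor exact sequence then gives the claim about the completion. \qed

\subsection{Classes coming from the leaves}
Let $X$ be affine, and let $Y$ be a smooth union of components of $X^Q$. Let $Y'\to Y$ be a finite \'etale cover. It extends uniquely to a cover of the completion of $X^T$ along $Y$, whose ring of functions we call $\hat A$. The vector field $Q$ lifts to $\hat A$. The filtration of $\hat A$ is complete, and the page $E_2=H^*(\FF,\OO_{Y'})$ is bounded. So the spectral sequence converges to $DS_Q\hat A$, with a finite filtration.

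\begin{lemma}\label{char}
There is a natural algebra homomorphism $\chi:H^*(Y')\to DS_Q\hat A$. It sends $H^p(Y')$ into the $p$th step of the filtration, and $\chi(\omega)$ is represented in $E_2^p$ by the restriction of $\omega$ to the leaves.
\end{lemma}

\begin{proof}
The formula $f\,dg_1\cdots dg_p\mapsto f\,Qg_1\cdots Qg_p$ defines an algebra map from the completed de Rham complex of $\hat A$ to $\hat A$. It takes $d$ to $Q$, because $Q^2=0$. It sends $p$-forms into $I^p$, and modulo $I^{p+1}$ it is restriction to $C(\FF)$. Since $Y'_0$ is smooth and affine, $\hat A$ is the completion of a vector bundle on $Y_0'$ along its zero section. By the Poincar\'e lemma, its de Rham cohomology is $H^*(Y')$.
\end{proof}

\begin{cor}
If $X$ is affine and $DS_Q(T_zX)=0$ for all $z\in Z$, then $DS_Q\C[X]\cong H^*(Z)$ as algebras.
\end{cor}

\begin{proof}
Near each zero, $X^T$ has coordinates of the form $x_i,Qx_i$. Hence $X^Q$ is smooth, $\FF$ is its whole tangent bundle, and $\chi$ induces an isomorphism onto $E_2$.
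\end{proof}

\section{Homogeneous superspaces}

\subsection{The supergroup $G_u$}
Let $G$ be an affine algebraic supergroup, let $u\in\g_{\bar1}$ be homological, and put $c=u^2$. Write $G^u$ for the centralizer of $u$, with Lie superalgebra $\g^u$, and write $\g^c$ for the centralizer of $c$ in $\g$. The space $\n_u=[u,\g^c]$ is an ideal of $\g^u$, and $\g^u/\n_u=DS_u\g$. This ideal acts trivially on $DS_uM$ for every $G$-module $M$.

\begin{definition}\label{faithful}
We call $u$ \emph{algebraic} if $\n_u$ is the Lie superalgebra of a connected closed subgroup $N_u$. In that case we set $G_u=G^u/N_u$. We call $u$ \emph{faithful} if $DS_u\g$ acts faithfully on $DS_uM$ for some finite-dimensional $G$-module $M$.
\end{definition}

A faithful element is algebraic, since $\n_u$ is then the Lie superalgebra of the kernel of $G^u\to GL(DS_uM)$.

\begin{lemma}
If $G$ is $GL(m|n)$, $OSp(m|2n)$, $Q(n)$ or $P(n)$, or has Lie superalgebra $G(3)$ or $F(4)$, then every homological element is faithful.
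\end{lemma}

\begin{proof}
It suffices to find $M$ for which $\g\to\End M$ is a split injection of $\g$-modules, because $DS_u\End M=\End DS_uM$. In the first four cases take the standard module, so that $\g$ is either $\End M$ or the fixed points of an involution of it. In the last two take the adjoint module, and use that the Killing form is nondegenerate.
\end{proof}

\subsection{The Mackey formula}
Let $u$ be algebraic and let $K\sub G$ be a closed subgroup. Let $V$ be a finite-dimensional $K$-module, and let $\VV$ be the associated bundle on $G/K$, so that $H^i(G/K,\VV)=R^i\Ind_K^GV$. The action of $u$ makes $G/K$ a $\q$-supervariety.

For $v\in G_0u\cap\fk$ we identify $G_v$ with $G_u$ by conjugation, and we now write $c=v^2$. Put $K^v=K\cap G^v$, and define:
\begin{itemize}
\item $K_v$, the image of $K^v$ in $G_v$;
\item $F_v=N_v/(N_v\cap K)$, the \emph{leaf};
\item $\fa_v=(\n_v\cap\fk)/[v,\fk^c]$, the kernel of $DS_v\fk\to DS_v\g$;
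\item $W_v=H_*(\fa_v,\Ber(\fa_v)^{-1}\otimes DS_vV)$.
\end{itemize}
The space $W_v$ is a $K^v$-module on which $\n_v\cap\fk$ acts trivially. So it defines a local system on $F_v$ with finite monodromy, and $H^*(F_v,W_v)$ is a $K_v$-module. We say that $K$ is \emph{clean} at $u$ if $\fa_v=0$ for all $v\in G_0u\cap\fk$. In that case $W_v=DS_vV$.

\begin{thm}\label{mackey}
Let $u$ be algebraic, and let $v$ run over representatives of the $K_0$-orbits on $G_0u\cap\fk$.
\begin{enumerate}
\item If there are finitely many orbits, then, equivariantly for $G^u$,
\[
\bigoplus_vR^*\Ind_{K_v}^{G_v}H^*(F_v,W_v)\rightsquigarrow\bDS_u(G/K,\VV).
\]
\item If $K$ is clean at $u$, then there are finitely many orbits and the zero scheme of $u$ is smooth. Moreover $\bDS_u(G/K,\VV)=\bigoplus_vA_v(V)$, where
\[
R^*\Ind_{K_v}^{G_v}H^*(F_v,DS_vV)\rightsquigarrow A_v(V).
\]
If $G_v/K_v$ is affine, this is a single spectral sequence, with
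\[
E_2^p=\Ind_{K_v}^{G_v}H^p(F_v,DS_vV).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $X=G/K$. The point $gK$ is a zero of $u$ exactly when $v=\Ad(g^{-1})u$ lies in $\fk$. So the orbits of $(G^u)_0$ on $Z$ correspond to the orbits of $K_0$ on $G_0u\cap\fk$. Translating by $g$, we may study such an orbit by replacing $u$ with $v$ and $gK$ with the base point. Let $Y=G^v/K^v$.

\medskip
\textbf{The orbit is a stratum:}
The tangent space of $X^T$ at the base point is $\g^c/\fk^c$. The vector field vanishes on $Y$, since it vanishes at the base point and commutes with $G^v$. It acts on the normal bundle of $Y$ in $X^T$ by a $G^v$-equivariant endomorphism. On the fiber $\g^c/(\fk^c+\g^v)$ this endomorphism is $\ad v$, which is zero because $[v,\g^c]\sub\g^v$. Hence $Y$ is a stratum. The map $\ad v$ identifies the fiber of $\LL_Y$ with $\n_v/[v,\fk^c]$, and $\HH_Y$ is the equivariant bundle with fiber $DS_vV$.

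\medskip
\textbf{The algebroid:}
An element $x\in\g^c$ acts on $(\VV|_{X^T})^T$ and lowers the $I$-adic filtration by at most one. On the associated graded it acts by contraction $\iota_x$ with a section of $\LL_Y$, and these sections span $\LL_Y$. The commutator of the operators $v$ and $x$ is the operator $[v,x]$. Passing to the first page of the spectral sequence, we find that $[d,\iota_x]$ is the action of $[v,x]\in\n_v$ on $C(\LL_Y,\HH_Y)$ given by the equivariant structure.

So the anchor of $\LL_Y$, its bracket and its action on $\HH_Y$ are all induced by the action of $\n_v$. The image $\FF$ of the anchor is the vertical tangent bundle of
\[
\pi:G^v/K^v\to G_v/K_v,
\]
whose fiber is $F_v$. The kernel of the anchor is the equivariant bundle with fiber $\fa_v$. The $\FF$-module $\WW$ of Lemma \ref{algebroid} is the equivariant bundle with fiber $W_v$, with the connection given by $\n_v$.

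\medskip
\textbf{Pushing forward:}
The complex $C(\FF,\WW)$ is a relative de Rham complex for $\pi$, and it is $G^v$-equivariant. Its higher direct images are therefore the equivariant bundles on $G_v/K_v$ with fibers $H^j(F_v,W_v)$. The Leray spectral sequence and Lemma \ref{algebroid} give
\[
R^*\Ind_{K_v}^{G_v}H^*(F_v,W_v)\rightsquigarrow H^*(\FF,\WW)\rightsquigarrow H^*_!(\LL_Y,\HH_Y).
\]
Now (1) follows from Theorem \ref{main}(1), with the orbits ordered by decreasing dimension.

\medskip
\textbf{The clean case:}
The tangent space of the zero scheme at the base point is the kernel of $v$ on $\g^c/\fk^c$. Suppose $x\in\g^c$ satisfies $[v,x]\in\fk$. As $\fa_v=0$, we have $[v,x]=[v,y]$ for some $y\in\fk^c$, and then $x-y\in\g^v$. So the smooth subvariety $Y$ has the same tangent space as the zero scheme, and is therefore open in it. The zero scheme is thus a finite disjoint union of such orbits.

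By Lemma \ref{quoted}(1) and the Mayer--Vietoris sequence, the cohomology is the direct sum of the contributions of these orbits. Each is computed by Theorem \ref{main}(2) and the Leray spectral sequence. The latter collapses if $G_v/K_v$ is affine.
\end{proof}

\subsection{Flag varieties}
If $\fk$ has a $\fk$-stable complement in $\g$, then $K$ is clean at every $u$. A parabolic subgroup rarely has such a complement, but Theorem \ref{mackey} still applies to it.

\begin{prop}\label{flags}
Let $G_0$ be reductive, and let $K\sub G$ be the parabolic subgroup defined by a cocharacter $\gamma$ of $G_0$.
\begin{enumerate}
\item If $G_0u$ is closed, then $K$ is clean at $u$.
\item If $G$ is $GL(m|n)$, $OSp(m|2n)$, $Q(n)$ or $P(n)$, then $K_0$ has finitely many orbits on $G_0u\cap\fk$, for every homological $u$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $v\in G_0u\cap\fk$, the limit $v'=\lim_{t\to0}\Ad\gamma(t)\,v$ exists and lies in $G_0v$. By \cite[Theorem 3.3]{BMRT}, such a limit is conjugate to $v$ under the unipotent radical of $K_0$. The element $v'$ lies in the Levi subalgebra, so it preserves the opposite nilradical. This is a complement to $\fk$, whence $\fa_{v'}=0$.

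(2) For $G=GL(M)$, the orbits are the isomorphism classes of flags of $\q$-submodules of $M$ with given dimensions. The nonzero eigenspaces of $u^2$ are semisimple $\q$-modules, and they contribute finitely many classes. On the kernel of $u^2$ we have a filtered complex, which is a direct sum of filtered complexes of dimension one and two \cite{Bar}. So the number of classes is finite.

In the other cases, $G$ is the fixed subgroup of an involution $s$ of $GL(M)$. The parabolic subgroup $\tilde K\sub GL(M)$ defined by $\gamma$ is $s$-stable, and $K=\tilde K^s$. At a point $v$, the intersection of a $\tilde K_0$-orbit with $\fk$ has tangent space contained in $[\tilde\fk_{\bar0},v]^s=[\fk_{\bar0},v]$. So the $K_0$-orbits in this intersection are open, and there are finitely many of them.
\end{proof}

\begin{example}
Let $G=GL(2|1)$ act on the span of even vectors $e_1,e_2$ and an odd vector $e_3$, and let $u=E_{13}$. Then $G_u=\mathbb G_m$, with coordinate $z$. Let $X=\mathbb P^{1|1}$ be the variety of even lines, and let $\VV$ be the $m$th power of the tautological bundle. Every point of $X$ is a zero, and there are two orbits.

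On the open orbit $\fa_v=0$ and the leaf is contractible, so the contribution is the character $z^m$. At the closed point $\C e_1$, the algebra $\fa_v$ is spanned by $h=E_{11}+E_{33}$ and $y=E_{23}$, with $[h,y]=-y$. Its chain complex has $h$-weights $m-k$ for $k\geq1$. So the contribution is zero for $m\leq0$, and is $z^m\oplus\Pi z^m$ for $m\geq1$. This agrees with a direct computation, which gives one copy of $z^m$ for every $m$. In particular, the differentials between different orbits can be nonzero.
\end{example}

\section{Supersymmetric spaces}

Let $s$ be a semisimple automorphism of $G$, and let $K$ be an open subgroup of the fixed points $G^s$. If $s$ is an involution, $G/K$ is a \emph{supersymmetric space}. Levi subgroups give further examples. The variety $G_0/G_0^s$ is the $G_0$-conjugacy class of a semisimple element in a semidirect product, so it is closed \cite[Theorem 9.2]{Bor}. Hence $G/K$ is affine.

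The subalgebra $\fk$ has a $\fk$-stable complement, so $K$ is clean at every $u$. For $v\in G_0u\cap\fk$, the automorphism $s$ acts on $G^v$, $N_v$ and $G_v$. The subgroup $K_v$ is open in $G_v^s$, and $N_v\cap K$ is open in $N_v^s$. Thus $G_v/K_v$ and $F_v$ are spaces of the same kind as $G/K$.

\begin{thm}\label{symm}
Let $u$ be faithful. Then the spectral sequence of Theorem \ref{mackey}(2) for the trivial module degenerates at $E_2$, and there is an isomorphism of algebras
\[
DS_u\C[G/K]\cong\prod_v\Ind_{K_v}^{G_v}H^*(F_v),
\]
where $v$ runs over the $K_0$-orbits on $G_0u\cap\fk$. In particular this algebra is finitely generated.
\end{thm}

\begin{proof}
Fix $v$, and let $Y=G^v/K^v$. We pass to the Galois cover $Y'=G^v/(K^v)^\circ$, with group $\Gamma=\pi_0(K^v)$. Let $\hat A$ be as in Lemma \ref{char}, and put $A'=DS_v\hat A$. The factor we want is $(A')^\Gamma$.

The space of leaves of $Y'$ is $B=G_v/K_v^\circ$, and the leaf is $F'=N_v/(N_v\cap(K^v)^\circ)$. A connected group acts trivially on $H^*(F')$. So the spectral sequence for $A'$ has
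\[
E_2=\C[B]\otimes H^*(F').
\]

\medskip
\textbf{The classes of the leaf survive:}
Let $C=(G^v)_0$, with Lie algebra $\fc$. Let $\bar N$ be the image of $(N_v)_0$ in the quotient of $C$ by its unipotent radical. It is a connected normal subgroup of a reductive group. Its Lie algebra $\bar\n$ therefore has a complementary ideal which is stable under $C$ and $s$. Projecting along this ideal gives a homomorphism $\rho:\fc\to\bar\n$, equivariant for $C$ and $s$.

Put $H=H^*(\bar\n,\bar\n^s)$. Pulling back by $\rho$ turns relative cochains into $C$-invariant forms on $Y'_0=C/(C^s)^\circ$. This gives a $\Gamma$-equivariant algebra map $H\to H^*(Y')$.

Consider the finite cover $\tilde F=(N_v)_0/((N_v)_0^s)^\circ$ of $F_0'$. It is fibered over $\bar N/(\bar N^s)^\circ$ with affine spaces as fibers, and both $\bar N$ and $\bar N^s$ are reductive. By \cite{CE}, the composite $H\to H^*(F')\to H^*(\tilde F)$ is an isomorphism. The second map is injective, so the first is an isomorphism as well.

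The classes coming from $H$ are $G^v$-invariant. Hence $\C[B]\otimes H\to E_2$ is a map of equivariant bundles which is bijective on one fiber, and so is an isomorphism. By Lemma \ref{char} the classes in $H$ are permanent cycles, and they lift to a $\Gamma$-equivariant algebra map $H\to A'$.

\medskip
\textbf{The functions survive:}
Choose $M$ such that $DS_v\g$ acts faithfully on $DS_vM$. For $m\in M$ and $\phi\in M^*$ killed by $v$, consider the function
\[
gK\mapsto\phi\big(g\,s(g)^{-1}m\big)
\]
on $G/K$. Left translation by $K$ conjugates $g\,s(g)^{-1}$, so this function is killed by $v$. Its class in $E_2^0=\C[B]$ is a matrix entry of the map
\[
B\to GL(DS_vM),\qquad g\mapsto g\,s(g)^{-1}.
\]
The differential of this map at the base point is $x\mapsto x-s(x)$, which is injective by the choice of $M$. By equivariance the map is unramified everywhere. So the differentials of these permanent cycles generate $\Omega_B$.

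Suppose that $d_2,\dots,d_{r-1}$ vanish. Then $d_r:\C[B]\to E_r^r$ is a derivation killing the functions above, so it is zero. Since $d_r$ also kills $H$, it vanishes on all of $E_r$. By induction the spectral sequence degenerates.

\medskip
\textbf{Splitting the filtration:}
The map $A'\to\C[B]$ is now surjective, with nilpotent kernel. As $B$ is smooth and affine, this map has a section as a map of algebras. Averaging at each square-zero step makes the section $\Gamma$-equivariant. We obtain a $\Gamma$-equivariant algebra map $\C[B]\otimes H\to A'$. It is an isomorphism on associated graded algebras, and hence an isomorphism. Taking $\Gamma$-invariants identifies $(A')^\Gamma$ with $E_2^\Gamma=\Ind_{K_v}^{G_v}H^*(F_v)$.
\end{proof}

\subsection{Vector bundles}

\begin{cor}\label{bundles}
Let $s$ be an involution and let $u$ be faithful. Let $V$ be a finite-dimensional $K$-module such that, for every $v\in G_0u\cap\fk$, the module $DS_vV$ has no nonzero odd endomorphism over $DS_v\fk$. Then the $G_u$-module $DS_u\Ind_K^GV$ has a finite filtration with associated graded
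\[
\bigoplus_v\Ind_{K_v}^{G_v}H^*(F_v,DS_vV).
\]
\end{cor}

\begin{proof}
We keep the notation of the previous proof and work on the cover $Y'$. Let $W$ be the space of invariants of $N_v\cap(K^v)^\circ$ in $DS_vV$. This group acts through a finite quotient, so $W$ is a direct summand of $DS_vV$. We have $H^*(F',DS_vV)=H\otimes W$.

Suppose that $d_r$ is the first nonzero differential. It is $G^v$-equivariant, and by Theorem \ref{symm} it is linear over $\C[B]\otimes H$. So it is determined by an odd $DS_v\fk$-equivariant map $W\to H^r\otimes W$.

The involution $s$ acts on $\VV$, trivially on the fiber $V$, and it commutes with $v$. It acts by $-1$ on $\bar\n/\bar\n^s$, and hence by $(-1)^r$ on $H^r$. Therefore $r$ is even, and $H^r$ is an even vector space. The components of $d_r$ are then odd endomorphisms of $W$, so they vanish.
\end{proof}

The hypothesis on $V$ holds if $u^2=0$, the algebra $\fk$ is a product of general linear and orthosymplectic Lie superalgebras, and $V$ is simple over $\fk$. Indeed, the purity theorems of \cite{HW} and \cite{GH} say that in this case no simple module occurs in $DS_vV$ together with its parity shift.

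\subsection{The classical families}
Let $M$ be a finite-dimensional super vector space with a structure $\sigma$. We allow $\sigma$ to be empty, a nondegenerate even supersymmetric form, an odd involution, or a nondegenerate odd supersymmetric form. The full automorphism group $G(M)$ is then of type $GL$, $OSp$, $Q$ or $P$ respectively.

Let $X(M)$ be the supervariety of all second structures $\tau$ of one of the following ten kinds.
\begin{itemize}
\item For $GL$: an even involution, an even form, an odd involution, or an odd form.
\item For $OSp$ and $P$: an even involution which preserves $\sigma$, or one which negates $\sigma$.
\item For $Q$: an even involution which commutes with $\sigma$, or one which anticommutes with $\sigma$.
\end{itemize}
The stabilizer of $\tau$ is the fixed subgroup of an involution of $G(M)$, and $X(M)$ is a finite disjoint union of supersymmetric spaces. Together with the group cases, these give the classical symmetric pairs of \cite{Ser}.

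Let $u\in\Lie G(M)$ be homological, and let $M(\lambda)$ be the $\lambda$-eigenspace of $u^2$. The space $M'=DS_uM$ inherits the structure $\sigma$. Put
\[
E=M(0)/\ker u,\qquad \dim E=(a|b),\qquad e_\lambda=\dim M(\lambda)_{\bar0}\quad(\lambda\neq0).
\]
In type $Q$, the operator $u\sigma/\sqrt{-\lambda}$ is an involution of $M(\lambda)_{\bar0}$, and we let $e_\lambda^\pm$ be the dimensions of its eigenspaces.

An invariant form $\beta$ on $M$ induces the form $(x,y)\mapsto\beta(ux,y)$ on $E$, which has the opposite parity. We choose the sign convention for odd forms so that this induced form is symmetric on $E_{\bar0}$. The other convention exchanges $a$ and $b$.

Write $\Inv H$ for the variety of elements of square one in a group $H$. Let $\Iso(k,l)$ be $GL(k)$ if $k=l$, and empty otherwise. A quotient in the table below is understood to be empty if it involves $Sp$ of odd size or $GL$ of half-integral size.

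\begin{thm}\label{classical}
For every homological $u$ there is a $G(M')$-equivariant isomorphism of algebras
\[
DS_u\C[X(M)]\cong\C[X(M')]\otimes H^*(\cS),\qquad\cS=\cS_0\times\prod_{\lambda\neq0}\cS_\lambda,
\]
where the varieties $\cS_0$ and $\cS_\lambda$ are as follows. In the rows involving $OSp$ or $P$, there is one factor $\cS_\lambda$ for each pair $\{\lambda,-\lambda\}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
G/K&\cS_0&\cS_\lambda\\ \hline
GL/GL\times GL&\Inv GL(a)\times\Inv GL(b)&\Inv GL(e_\lambda)\\ \hline
GL/OSp&\Iso(a,b)&\Iso(e_\lambda,e_{-\lambda})\\ \hline
GL/Q&\Iso(a,b)&\Inv GL(e_\lambda)\\ \hline
GL/P&GL(a)/O(a)\times GL(b)/Sp(b)&\Iso(e_\lambda,e_{-\lambda})\\ \hline
OSp/OSp\times OSp&\Inv GL(a)&\Inv GL(e_\lambda)\\ \hline
OSp/GL&\Inv GL(a)&\Inv GL(e_\lambda)\\ \hline
Q/Q\times Q&\Inv GL(a)&\Inv GL(e^+_\lambda)\times\Inv GL(e^-_\lambda)\\ \hline
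Q/GL&\Inv GL(a)&\Iso(e^+_\lambda,e^-_\lambda)\\ \hline
P/P\times P&\Inv O(a)\times\Inv Sp(b)&\Inv GL(e_\lambda)\\ \hline
P/GL&O(a)/GL(\tfrac a2)\times Sp(b)/GL(\tfrac b2)&\Inv GL(e_\lambda)\\ \hline
\end{array}
\]
\end{thm}

\begin{proof}
Choose a decomposition $M(0)=\im u\oplus M'\oplus\tilde E$ with $\ker u=\im u\oplus M'$. If $\sigma$ is an involution, take the summands to be $\sigma$-stable. If $\sigma$ is a form, take $\tilde E$ to be isotropic and orthogonal to $M'$. This embeds $G(M')$ in the centralizer of $u$.

\medskip
\textbf{Functions:}
The variety $X(M)$ lies in a direct summand of a sum of tensor powers of $M$ and $M^*$, provided we record a form together with its inverse. It is cut out there by the equation $\tau^2=1$ or $\tau\tau^{-1}=1$. Since $DS_u$ is a tensor functor, it takes these coordinates and equations to the ones for $M'$. We obtain an equivariant algebra map
\[
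\C[X(M')]\to DS_u\C[X(M)].
\]
Restricting to the zero scheme $Y$, which is smooth by Theorem \ref{mackey}, gives a morphism $\pi:Y\to X(M')$. It sends a $u$-invariant structure to the structure it induces on $M'$.

Let $\p=T_\tau X(M)$ at a zero $\tau$. The differential of $\pi$ there is the projection $\p^u\to DS_u\p$. Thus $\pi$ is a submersion with vertical tangent bundle $\FF$. The space $X(M')$ is a disjoint union of $G(M')$-orbits. So $E_2$ is the space of sections of the equivariant bundle whose fibers are the cohomology rings of the fibers of $\pi$.

\medskip
\textbf{The fibers:}
Let $\gamma$ be the cocharacter of $G(M)_0$ with weights $1,0,-1$ on $\im u$, $M'$, $\tilde E$, and weight zero on each $M(\lambda)$ with $\lambda\neq0$. An invariant structure is compatible with the eigenspaces of $u^2$ and with the flag $\im u\sub\ker u$ in $M(0)$. Hence $\gamma$ preserves $Z=Y_0$, and contracts it onto the fixed locus $Z^\gamma$ without changing $\pi$.

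A point of $Z^\gamma$ consists of a point of $X(M')_0$, a graded invariant structure on $\im u\oplus\tilde E$, and invariant structures on the spaces $M(\lambda)$. On $\im u\oplus\tilde E$, a graded invariant operator is determined by the operator it induces on $E$. A graded invariant form is determined by the induced form on $E$, of the opposite parity. The ordinary variety of these structures on $E$ is $\cS_0$.

For $\lambda\neq0$, the operator $u$ identifies the odd part of $M(\lambda)$ with its even part. An even invariant operator is therefore determined by its restriction to $M(\lambda)_{\bar0}$. An odd invariant involution $\tau$ is determined by the involution $u\tau/\sqrt{-\lambda}$ of this space. An invariant form amounts to an isomorphism of $\q$-modules from $M(-\lambda)$ to $M(\lambda)^*$ or to its parity shift. These descriptions give the varieties $\cS_\lambda$.

We conclude that $Z^\gamma=X(M')_0\times\cS$. The contraction gives a $G(M')_0$-invariant map $Z\to\cS$, which is a homotopy equivalence on each fiber of $\pi$.

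\medskip
\textbf{Conclusion:}
Composing $H^*(\cS)\to H^*(Z)$ with the map $\chi$ of Lemma \ref{char}, we get an equivariant algebra map
\[
\C[X(M')]\otimes H^*(\cS)\to DS_u\C[X(M)].
\]
By the two previous steps it induces an isomorphism onto $E_2$. So the spectral sequence degenerates, and the map is an isomorphism.
\end{proof}

To obtain the answer for a single orbit $G/K\sub X(M)$, one keeps the components of $Z^\gamma=X(M')_0\times\cS$ which lie in that orbit.

\begin{example}
Let $G/K=GL(3|3)/(GL(1|1)\times GL(2|2))$, and let $u$ have rank one and nonzero square. This is the case excluded in \cite[Remark 6.8]{SS}. Here $\cS=\Inv GL(1)$ consists of two points, and
\[
DS_u\C[G/K]\cong\C\times\C\big[GL(2|2)/(GL(1|1)\times GL(1|1))\big].
\]
\end{example}

\begin{remark}
Taking a single $e_\lambda$, or a single pair $e_\lambda=e_{-\lambda}$, equal to one gives the extra factors $\mathbb S^0=\Inv GL(1)$ and $\mathbb A^{0|1}=\operatorname{Spec}H^*(GL(1))$ in the table of \cite[Theorem 6.6]{SS}. For $P(n)/GL(r|n-r)$ we find two copies of $P(n-2)/GL(r-1|n-r-1)$, where that table lists one. The second copy is visible already for $n=2$ and $r=1$. In that case $\fk$ is stable under the Weyl group of $GL(2)$, so both torus-fixed points of $(G/K)_0$ are zeros of $u$.
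\end{remark}

\end{document}
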